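\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\newcommand\TT{{\mathbb T}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\KK{{\mathbb K}}
\newcommand\cX{{\mathcal X}}
\newcommand\cU{{\mathcal U}}
\newcommand\cO{{\mathcal O}}

\begin{document}

\title{Rigidity of flag varieties via the open cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Weber and Wi\'sniewski that a
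smooth Fano degeneration of a complete flag variety is isomorphic to it.
The proof uses neither Mori contractions nor a characterization of flag
varieties.
\end{abstract}

\maketitle

\section{Results}

This note gives a direct proof of the following theorem of Weber and
Wi\'sniewski \cite{WW}.

\begin{thm}\label{rigidity}
Let $F=G/B$, where $G$ is a complex semisimple group and $B$ is a Borel
subgroup. Let $\pi:\cX\to\Delta$ be a smooth family of projective
manifolds, with $\Delta$ smooth, connected and of positive dimension, and
with $-K_{\cX/\Delta}$ relatively ample. Fix $0\in\Delta$. If the fibers
$X_t$ with $t\ne0$ are isomorphic to $F$, then so is $X_0$.
\end{thm}

Homogeneous spaces of Picard number one were treated by Hwang and Mok
\cite{HM98,HM05}; the one that is not rigid was found by Pasquier and
Perrin \cite{PP}. For complete flags, the proof in \cite{WW} combines the
rigidity of the Mori cone, the cohomology rings of homogeneous spaces and
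a theorem of Fujita to show that all elementary contractions of $X_0$ are
$\PP^1$-bundles. It then applies the theorem of Occhetta, Sol\'a Conde,
Watanabe and Wi\'sniewski \cite{OSWW} that such a Fano manifold is a flag
variety. Watanabe \cite{Wat} has recently shortened the first step by means
of a definite quadratic relation between divisor classes, and has proved
more: a Fano manifold homotopy equivalent to $F$ is isomorphic to $F$. His
argument also rests on the characterization of flag varieties by
$\PP^1$-bundles. That characterization is a substantial theorem, proved
through a study of Bott--Samelson varieties, both in \cite{OSWW} and in
the uniform treatment by Grojnowski and Shepherd-Barron \cite{GSB}.

We replace both steps by a formula for the order of vanishing of a
function along $X_0$. Put $R=\CC[[t]]$ and $\KK=\CC((t))$. A \emph{Fano
model} of $F$ is a smooth projective $R$-scheme $\cX$ with $-K_{\cX/R}$
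ample and with generic fiber isomorphic to $F_\KK$. A \emph{marking} is a
choice of $\KK$-isomorphism $\phi:F_\KK\to\cX_\KK$. The closed fiber $X_0$
is smooth and connected, so it is a prime divisor with equation $t$. Given
a marking, it defines a valuation $\ord_{X_0}$ of the function field
$\KK(F)$.

Let $U$ be the unipotent radical of a Borel subgroup opposite to $B$, with
unit $e$. We identify $U$ with the open cell $UB/B\subset F$. Fix nonzero
left invariant vector fields $\xi_1,\dots,\xi_r$ on $U$, one in each
simple root space. For a word $I=(i_1,\dots,i_k)$, possibly empty, let
$\xi_I$ be the differential operator $\xi_{i_1}\cdots\xi_{i_k}$.

\begin{prop}\label{formula}
Every Fano model of $F$ has a marking such that, for all nonzero
$f\in\KK[U]$,
\begin{equation}\label{order}
\ord_{X_0}(f)=\min_I\ \ord_t\big((\xi_If)(e)\big).
\end{equation}
\end{prop}

The right hand side does not depend on the model, and this gives the
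theorem. The main point in the proof of the proposition is that the
maximal torus rescales the fields $\xi_i$ independently. So the marking
can be chosen to give all of them finite nonzero limits on $X_0$. Apart
from general facts about schemes and about $G/B$, we use only Kodaira
vanishing and two textbook properties of free rational curves.

The study of limits of lines and of invariant distributions on $X_0$ goes
back to Hwang and Mok. The closest work is that of Li \cite{Li} on partial
flag varieties of type $ADE$. He shows that the limit distribution is
bracket generating, determines its symbol algebra using relations of Serre
type, and applies the theory of Cartan connections. Lemma \ref{constant}
below is a counterpart of his first step, and its proof adapts a familiar
argument with free curves, cf.\ \cite{HM98}. The rescaling and formula
\eqref{order} take the place of the other two steps. The passage from
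equal valuations to isomorphic models is the argument of Matsusaka and
Mumford \cite{MM}, which we repeat.

\subsection*{Notation}
Subscripts $R$ and $\KK$ denote base change, and $\KK[U]$ is the ring of
regular functions on $U_\KK$. We put $n=\dim F$ and $\ord_t0=\infty$.
Vector fields on an $R$-scheme are relative to $R$, so they can be
restricted to the closed fiber. Picard groups are written additively.

\section{Proofs}

\subsection{Proof of theorem \ref{rigidity}}
We first realize $X_0$ as the closed fiber of a Fano model. Restrict the
family to a small disc centered at $0$, and embed its fibers in $\PP^N$ by
the complete linear systems of a large multiple of $-K_{\cX/\Delta}$. This
gives a holomorphic map $\gamma$ from the disc to the Hilbert scheme of
$\PP^N$, which sends the punctured disc into the $GL_{N+1}$-orbit of
$[F]$. The Taylor series of $\gamma$ is an $R$-point of the Hilbert
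scheme. The orbit is locally closed, and a regular function vanishes on
this series exactly when it vanishes on the germ of $\gamma$. Hence the
associated $\KK$-point lies in the orbit. It lifts to $GL_{N+1}$ after a
finite extension of $\KK$, that is, after replacing $t$ by a root of $t$.
The universal family now pulls back to a flat projective $R$-scheme with
fibers $F_\KK$ and $X_0$. Both are smooth and Fano, so this is a Fano
model, which we again call $\cX$.

Mark $\cX$ and the constant model $F_R$ as in proposition \ref{formula}.
Their valuations agree on $\KK[U]$, hence on its fraction field $\KK(F)$.
Thus the two models have the same local ring $A\subset\KK(F)$ at the
generic point of the closed fiber. A rational section of a line bundle on
a normal scheme is regular if it is regular in codimension one. Therefore,
for all $m\ge0$,
\begin{align*}
\HH^0(\cX,-mK_{\cX/R})
&=\HH^0(F_\KK,-mK_{F_\KK})\cap
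  \big(\textstyle\bigwedge^n\Der_RA\big)^{\otimes m}\\
&=\HH^0(F_R,-mK_{F_R/R}),
\end{align*}
where the intersection is taken among rational sections of $-mK_{F_\KK}$.
Each model is the $\Proj$ of its anticanonical ring. So $\cX\cong F_R$
over $R$, and $X_0\cong F$. \qed

\subsection{Generalities on $G/B$ and on free curves}
Dividing $G$ by its center, we may assume that it is of adjoint type. Let
$\TT$ be the maximal torus of $B$ which normalizes $U$, and let $\alpha_i$
be the weight of $\TT$ on $\xi_i$. Let $P_i$ be the parabolic subgroup
generated by $B$ and the root subgroup $\exp(\CC\xi_i)$. The fibers of the
$\PP^1$-bundle $F\to G/P_i$ will be called \emph{$i$-lines}. We write
$\Gamma_i$ for their class and $T_i\subset T_F$ for the line bundle
tangent to them. The field $\xi_i$ generates right translations by a
subgroup of $P_i$, so it is a section of $T_i$ over $U$.

The following facts are standard, see \cite{Jan,Spr}, and hold over $\KK$
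as well as over $\CC$.

\begin{enumerate}
\item[(a)] The map $L\mapsto(L\cdot\Gamma_1,\dots,L\cdot\Gamma_r)$ is an
isomorphism $\Pic F\to\ZZ^r$, and
$-K_F\cdot\Gamma_i=T_i\cdot\Gamma_i=2$. In particular $-K_F=2H$, where
$H\cdot\Gamma_i=1$ for all $i$.
\item[(b)] The subgroups $U$ and $\TT$ of $G$ preserve the open cell. The
first acts on it by left translations, which fix each $\xi_i$. An element
$s\in\TT$ acts by conjugation, so it fixes $e$ and
$s_*\xi_i=\alpha_i(s)\xi_i$. As $G$ is adjoint,
$(\alpha_1,\dots,\alpha_r):\TT\to\mathbb G_m^r$ is an isomorphism.
\item[(c)] If $f$ is a regular function on $U$, then $\xi_If=0$ for all
sufficiently long words $I$. Indeed, the right translates of $f$ span a
finite dimensional representation of the unipotent group $U$, on which
its Lie algebra acts by strictly triangular matrices.
\end{enumerate}

Let $X$ be a complex projective manifold. A nonconstant map $c:\PP^1\to X$
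is \emph{free} if $c^*T_X\cong\bigoplus\cO(a_j)$ with all $a_j\ge0$. This
is an open condition on $c$.

\begin{enumerate}
\item[(d)] Every rational curve through a very general point of $X$ is
free \cite[II.3.11]{Kol}.
\item[(e)] If $Z\subset X$ is closed of codimension at least two, then a
general deformation of a free curve is disjoint from $Z$
\cite[II.3.7]{Kol}.
\end{enumerate}

\subsection{A lemma}
Let $\cX$ be a marked Fano model. Each $\xi_i$ is a rational vector field
on $\cX$, and there is a unique integer $m_i$ such that $t^{m_i}\xi_i$ has
neither a zero nor a pole along the divisor $X_0$. The restriction of
$t^{m_i}\xi_i$ is a nonzero rational vector field $\bar\xi_i$ on $X_0$.

\begin{lemma}\label{constant}
If $h\in\CC(X_0)$ satisfies $\bar\xi_ih=0$ for all $i$, then $h$ is
constant.
\end{lemma}

\begin{proof}
Both restriction maps
$$\Pic F_\KK\longleftarrow\Pic\cX\longrightarrow\Pic X_0$$
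are isomorphisms. For the first, $\cX$ is regular and $X_0$ is a principal
prime divisor. For the second, Kodaira vanishing gives
$\HH^1(X_0,\cO)=\HH^2(X_0,\cO)=0$, so a line bundle lifts uniquely to each
infinitesimal neighborhood of $X_0$, and then to $\cX$ by Grothendieck's
existence theorem. We identify the three groups. Then $2H=-K_{X_0}$, so
$H$ is ample on $X_0$.

Let $D$ be the divisor of poles of $h$. We shall prove that
$D\cdot\Gamma_i=0$ for each $i$. By (a) the effective divisor $D$ is then
linearly trivial, so $D=0$ and $h$ is constant.

Fix $i$. After multiplication by a suitable power of $t$, the inclusion
$T_i\to T_{F_\KK}$ extends to a homomorphism $T_i\to T_{\cX/R}$ whose
restriction $\theta:T_i|_{X_0}\to T_{X_0}$ is nonzero. Since $\xi_i$ lies
in $T_i$ on the generic fiber, we have $\theta\wedge\bar\xi_i=0$. So there
is a dense open set $V\subset X_0$ on which $h$ is regular, $\theta$ has
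no zeros, and $dh\circ\theta=0$.

Take a very general point $x\in V$ and lift it to an $R$-point of $\cX$ by
Hensel's lemma. Consider the $i$-line $\PP^1_\KK\subset F_\KK$ through the
resulting $\KK$-point. Resolving $\PP^1_R\dashrightarrow\cX$ by blowing up
closed points, we see that this line specializes to an effective cycle of
rational curves whose support contains $x$. Each $L\in\Pic\cX$ has degree
$L\cdot\Gamma_i$ on the cycle. In particular the ample bundle $H$ has
degree one, so the cycle is a single rational curve with multiplicity one.
Its normalization is free by (d). By (e) we can deform it to a free curve
$c:\PP^1\to X_0$ which still meets $V$ and which avoids the indeterminacy
locus of $h:X_0\dashrightarrow\PP^1$. We still have
$\deg c^*L=L\cdot\Gamma_i$ for all $L$.

Now $c^*T_{X_0}\cong\bigoplus\cO(a_j)$ with $a_j\ge0$ and $\sum a_j=2$,
whence
$$\dim\Hom\big(\cO(2),c^*T_{X_0}\big)\le1.$$
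Both $c^*T_i$ and $T_{\PP^1}$ are isomorphic to $\cO(2)$, so we may regard
$c^*\theta$ and $dc$ as elements of this space. The first is nonzero,
because $c$ meets $V$. Hence $dc$ is a multiple of $c^*\theta$, and
$d(h\circ c)=0$ on $c^{-1}(V)$. The morphism $h\circ c:\PP^1\to\PP^1$ is
therefore constant, with a finite value. Thus $c$ does not meet $D$, and
$D\cdot\Gamma_i=0$.
\end{proof}

\subsection{Proof of proposition \ref{formula}}
Start with any marking $\phi$, and let $\cU\subset\cX$ be the complement
of the closure of $\phi(F_\KK\setminus U_\KK)$. The generic fiber of $\cU$
is $\phi(U_\KK)$, and its closed fiber $\cU_0$ is a dense open subset of
$X_0$. By normality, a function or vector field which is regular on
$\phi(U_\KK)$ and has no pole along $X_0$ is regular on $\cU$.

By Hensel's lemma $\cU$ has an $R$-point. The associated $\KK$-point is
$\phi(g)$ for some $g\in U(\KK)$. By (b) there is $s\in\TT(\KK)$ with
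$\alpha_i(s)=t^{m_i}$ for all $i$, where the $m_i$ are the integers
defined before lemma \ref{constant}. Replace $\phi$ by
$\phi'=\phi\circ g\circ s$. This does not change $\cU$, and we have
$\phi'(e)=\phi(g)$ and $\phi'_*\xi_i=t^{m_i}\phi_*\xi_i$. So for the new
marking:
\begin{enumerate}
\item the point $e$ extends to an $R$-point of $\cU$;
\item each $\xi_i$ is regular on $\cU$, and its restriction to $\cU_0$ is
the nonzero field $\bar\xi_i$.
\end{enumerate}

We check \eqref{order} for this marking. Multiplying $f$ by a power of $t$
shifts both sides equally, so we may assume that $\ord_{X_0}(f)=0$. Then
$f$ is regular on $\cU$, and by (2) so is every $\xi_If$. By (1) all the
values $(\xi_If)(e)$ lie in $R$. It remains to show that one of them is a
unit.

Choose a longest word $I$ such that $h=(\xi_If)|_{\cU_0}$ is nonzero. It
exists because the empty word has this property, while long words kill $f$
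by (c). By maximality
$$\bar\xi_ih=(\xi_i\xi_If)|_{\cU_0}=0\qquad\text{for all }i.$$
Lemma \ref{constant} shows that $h$ is a nonzero constant. This constant
is the reduction of $(\xi_If)(e)$ modulo $t$, so $(\xi_If)(e)$ is a unit.
\qed

\section{Remarks}

\begin{rem}
The Fano condition keeps the $i$-lines from breaking in the limit. The
degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface
$\mathbb F_2$ shows what happens without it. There $H$ has degree zero on
the negative section, and the lines of one ruling break into this section
and a fiber. If $x,y$ are affine coordinates on the two factors, then $x$
and $z=(y-x)/t$ are coordinates on a chart of the family. In this chart
the rescaled fields $t\partial_x$ and $t\partial_y$ become
$t\partial_x-\partial_z$ and $\partial_z$. Both limits kill $x$, so the
conclusion of lemma \ref{constant} fails.
\end{rem}

\begin{rem}
The choice of marking uses that the simple root spaces have dimension one,
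so that any two $R$-lattices in $\KK\xi_i$ differ by a power of $t$. For a
partial flag variety these spaces are replaced by representations of a
Levi subgroup, usually of higher dimension, and rescaling no longer
suffices. Partial flag varieties can indeed have nontrivial Fano
degenerations, see \cite{PP,WW,Li}.
\end{rem}

\begin{rem}
Our argument takes the fields $\xi_i$ and their nilpotence from the generic
fiber. It therefore does not reprove the characterizations in \cite{OSWW}
and \cite{Wat}, which concern a single manifold.
\end{rem}

\begin{thebibliography}{99}

\bibitem{GSB}
I.~Grojnowski and N.~I. Shepherd-Barron.
\newblock Recognizing flag varieties and reductive groups.
\newblock arXiv:2509.03504.

\bibitem{HM98}
J.-M. Hwang and N.~Mok.
\newblock Rigidity of irreducible Hermitian symmetric spaces of the compact
type under K\"ahler deformation.
\newblock {\em Invent. Math.}, 131:393--418, 1998.

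\bibitem{HM05}
J.-M. Hwang and N.~Mok.
\newblock Prolongations of infinitesimal linear automorphisms of projective
varieties and rigidity of rational homogeneous spaces of Picard number 1
under K\"ahler deformation.
\newblock {\em Invent. Math.}, 160:591--645, 2005.

\bibitem{Jan}
J.~C. Jantzen.
\newblock {\em Representations of algebraic groups}, second edition.
\newblock American Mathematical Society, Providence, 2003.

\bibitem{Kol}
J.~Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}.
\newblock Springer, Berlin, 1996.

\bibitem{Li}
Q.~Li.
\newblock Fano deformation rigidity of rational homogeneous spaces of
submaximal Picard numbers.
\newblock arXiv:1812.04173.

\bibitem{MM}
T.~Matsusaka and D.~Mumford.
\newblock Two fundamental theorems on deformations of polarized varieties.
\newblock {\em Amer. J. Math.}, 86:668--684, 1964.

\bibitem{OSWW}
G.~Occhetta, L.~E. Sol\'a Conde, K.~Watanabe, and J.~A. Wi\'sniewski.
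\newblock Fano manifolds whose elementary contractions are smooth
$\PP^1$-fibrations: a geometric characterization of flag varieties.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 17:573--607, 2017.

\bibitem{PP}
B.~Pasquier and N.~Perrin.
\newblock Local rigidity of quasi-regular varieties.
\newblock {\em Math. Z.}, 265:589--600, 2010.

\bibitem{Spr}
T.~A. Springer.
\newblock {\em Linear algebraic groups}, second edition.
\newblock Birkh\"auser, Boston, 1998.

\bibitem{Wat}
K.~Watanabe.
\newblock Odd-degree rigidity and a numerical characterization of complete
flag varieties.
\newblock arXiv:2610.41237.

\bibitem{WW}
A.~Weber and J.~A. Wi\'sniewski.
\newblock On rigidity of flag varieties.
\newblock {\em Int. Math. Res. Not. IMRN}, 2018. arXiv:1606.02670.

\end{thebibliography}

\end{document}
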